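\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\title{Internal modes of fractional Allen--Cahn layers in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when the layer solution of $(-\Delta)^s u+W'(u)=0$ on the line has finitely many internal modes, that is, positive eigenvalues of its linearization below the essential spectrum. The criterion is explicit and covers every $s\in(0,1)$ and every smooth balanced double-well potential with nondegenerate wells, borderline cases included. For even potentials, an infinite family of modes of given parity approaches the threshold geometrically, with an explicit ratio. The fractional $\phi^4$ kink has at least two internal modes for every $s<1$, and infinitely many exactly when $s<s_{\ev}\approx0.962$. Its linearization has a double eigenvalue for a dense set of orders in an explicit interval. The proofs combine a local representation of the fractional Laplacian in logarithmic coordinates, a Fredholm argument in weighted spaces, and the Pohozaev identity.
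\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The linearization of the Allen--Cahn equation
\[
-u''=u-u^3\qquad\text{on }\R
\]
at the kink $\tanh(x/\sqrt2)$ has spectrum $\{0,3/2\}\cup[2,\infty)$, with an even resonance at $2$. The eigenvalue $0$ comes from translations. The eigenvalue $3/2$ is an \emph{internal mode}. In the $\phi^4$ wave equation it produces a localized oscillation of the kink, whose slow decay is a central difficulty of the stability theory~\cite{KPCP,KMM}. For any potential with nondegenerate wells, the local kink has exponential tails, and so it has finitely many internal modes.

The fractional equation
\begin{equation}\label{eq:main}
(-\Delta)^s u+W'(u)=0\qquad\text{on }\R,\quad s\in(0,1),
\end{equation}
models phase transitions with long-range interactions and, for $s=1/2$, dislocations in the Peierls--Nabarro model. We assume throughout that $W$ is smooth and that
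\[
W(\pm1)=W'(\pm1)=0,\qquad W>0\ \text{ in }(-1,1),\qquad 0<m:=W''(1)\le W''(-1).
\]
The ordering of the wells can always be arranged by a reflection. Equation~\eqref{eq:main} has an increasing solution $\Phi$ with $\Phi(\pm\infty)=\pm1$ and $\Phi(0)=0$, called the \emph{layer}~\cite{CSM,CS,PSV}. The operator
\[
\cL:=(-\Delta)^s+W''(\Phi)
\]
has essential spectrum $[m,\infty)$, and its internal modes are its eigenvalues in $(0,m)$.

We ask whether there are still finitely many. Earlier rigorous work concerns the bottom of the spectrum: $\cL$ is nonnegative and its kernel is spanned by $\Phi'$. For the quartic potential, Stefanov and Kevrekidis~\cite{SK} study the stability of the kink and check a spectral condition numerically. Carballeira, Galant and G\'omez-Serrano~\cite{CGG} certify by computer a lower bound on odd functions for the linearization at approximate layers. Several internal modes have been observed numerically for kinks in lattices with long-range coupling~\cite{MGMS}. The question is not, to our knowledge, the subject of a formal conjecture, and we know of no earlier general answer for any $s<1$.

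\subsection{Main results}
Set
\[
c_s:=\frac{\Gamma(1+2s)\sin\pi s}{\pi},\quad
h:=\frac{\Gamma(s+\frac12)^2}{\pi},\quad
\gamma_R:=\frac{c_s}{s}\frac{W'''(1)}{W''(1)},\quad
\gamma_L:=-\frac{c_s}{s}\frac{W'''(-1)}{W''(-1)}.
\]

\begin{theorem}[Finiteness criterion]\label{thm:crit}
Let $s\in(0,1)$.

\smallskip\noindent (i) If $W''(1)=W''(-1)$, the number of internal modes is finite if and only if
\[
\gamma_R\le h,\qquad \gamma_L\le h,\qquad (h-\gamma_R)(h-\gamma_L)\ge h^2\sin^2\pi s.
\]
(ii) If $W''(1)<W''(-1)$, it is finite if and only if $\gamma_R\le h$.
\end{theorem}

For a $2$-periodic potential we have $\gamma_L=-\gamma_R$, and the criterion becomes $|\gamma_R|\le h|\cos\pi s|$. In particular, a Peierls--Nabarro dislocation ($s=1/2$) has infinitely many internal modes unless $W'''(1)=0$. The classical sinusoidal potential is an exceptional case.

If $W$ is even, then $\gamma:=\gamma_R=\gamma_L$ and $\cL$ preserves parity. Define
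\begin{equation}\label{eq:symbol}
\varphi_{\ev}(\tau),\ \varphi_{\od}(\tau):=\frac1\pi\,\Gamma(s+\tfrac12+i\tau)\,\Gamma(s+\tfrac12-i\tau)\,(\cosh\pi\tau\mp\sin\pi s),
\end{equation}
with the upper sign for $\varphi_{\ev}$. Both functions increase strictly to $+\infty$ on $[0,\infty)$. For $*\in\{\ev,\od\}$, let $\lambda^*_1\le\lambda^*_2\le\cdots$ be the internal modes of parity $*$, repeated according to multiplicity.

\begin{theorem}[Geometric law]\label{thm:geom}
Let $W$ be even and $*\in\{\ev,\od\}$. If $\gamma\le\varphi_*(0)$, there are finitely many internal modes of parity $*$. If $\gamma>\varphi_*(0)$, there are infinitely many, and for some $C_*,\beta>0$,
\begin{equation}\label{eq:law}
m-\lambda_n^*=C_*\,e^{-2\pi s n/\tau_*}\bigl(1+O(e^{-\beta n})\bigr)\qquad\text{as }n\to\infty,
\end{equation}
where $\tau_*$ is the positive root of $\varphi_*(\tau)=\gamma$.
\end{theorem}

\begin{theorem}[The quartic potential]\label{thm:quartic}
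Let $W(u)=\frac14(1-u^2)^2$.

\smallskip\noindent (i) There are infinitely many internal modes of parity $*$ if and only if $s<s_*$. Here $\frac34<s_{\od}<s_{\ev}<1$, and $s_{\ev}$ (upper sign) and $s_{\od}$ (lower sign) are the unique roots in $(0,1)$ of
\[
6\,\Gamma(2s)\sin\pi s=\Gamma(s+\tfrac12)^2(1\mp\sin\pi s).
\]
(ii) For every $s\in(0,1)$ there is at least one internal mode of each parity.

\smallskip\noindent (iii) For a dense set of $s\in(\frac12,s_{\od})$, an even and an odd internal mode coincide.
\end{theorem}

Numerically, $s_{\od}\approx0.950$ and $s_{\ev}\approx0.962$; no proof uses these decimals. Part~(ii) gives a second internal mode as soon as $s<1$, with the parity of the local threshold resonance. Parts~(i) and~(iii) show that the simplicity and alternating parity of Sturm--Liouville theory both fail for $\cL$, although its potential is even and increasing in $|x|$. Compare~\cite{FLS}, where simplicity is proved within the radial sector for such potentials.

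We do not determine the exact number of modes when it is finite, and we do not address embedded eigenvalues.

\subsection{Preliminaries}
We write $\jap x=(1+x^2)^{1/2}$ and
\[
Lu(x):=(-\Delta)^su(x)=c_s\,\mathrm{P.V.}\!\int_\R\frac{u(x)-u(y)}{|x-y|^{1+2s}}\,dy.
\]
The distribution $Lu$ is defined whenever $\jap x^{-1-2s}u\in L^1(\R)$. If in addition $u$ and $Lu$ are in $L^2_{\rm loc}$ of an open set, then $u\in H^{2s}_{\rm loc}$ there. This is interior elliptic regularity, since $L$ is an elliptic pseudodifferential operator up to a smoothing term.

\begin{theorem}[Cabr\'e--Sire~{\cite[Theorems 2.4 and 2.7]{CS}}]\label{thm:CS}
The layer exists, is unique, and is odd if $W$ is even. It satisfies
\[
0<\Phi'(x)\le C\jap x^{-1-2s},\qquad |\Phi(x)-\operatorname{sgn}x|\le C\jap x^{-2s}.
\]
\end{theorem}

Since $W$ is smooth, Schauder estimates show that all derivatives of $\Phi$ are bounded. Put
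\[
V:=m-W''(\Phi),\qquad\text{so that}\qquad \cL-m=L-V.
\]
The positive part of $V$ vanishes at infinity, so the spectrum of $\cL$ below $m$ is discrete. The positive eigenfunction $\Phi'$ is the ground state, so $0$ is the lowest eigenvalue and is simple.

By the min--max principle, for $\eps\ge0$ the number of eigenvalues below $m-\eps$ is the index of the quadratic form of $L-V+\eps$ on $H^s(\R)$. The closure of $C_c^\infty(\R\setminus\{0\})$ in $H^s(\R)$ has codimension at most one. Restricting the form to $C_c^\infty(\R\setminus\{0\})$ therefore lowers its index by at most one.

\subsection{Strategy of the proof}
The potential $V$ has a tail of order $|x|^{-2s}$, which scales exactly like $L$. Its coefficient competes with a Hardy constant. The constants that appear are those of Herbst~\cite{Herbst} and Yafaev~\cite{Yafaev} on the line, and of Bogdan and Dyda~\cite{BD} on the half-line. Geometric accumulation caused by a scale-invariant tail is familiar from the Efimov effect~\cite{Efimov,Sobolev}. For $-\Delta$ with an inverse-square tail, the eigenvalue asymptotics are due to Kirsch--Simon~\cite{KS} and Hassell--Marshall~\cite{HM}.

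Those local results rest on ODE comparison and bracketing, which do not apply directly to $L$. In the variable $t=\log|x|$, however, $L$ becomes a sum of resolvents of $-\partial_t^2$, a structure also exploited in~\cite{ACD}. We use it to write the quadratic form as the integral of a pointwise density. A Cauchy--Schwarz inequality for this density, exact at the frequency $\tau_*$, bounds the eigenvalue counting function from above with an error $O(1)$.

We then construct one quasimode per half-period in $t$, by matching a solution at the threshold to a bound state of the scale-invariant problem. The upper bound leaves room for only finitely many other eigenvalues, and~\eqref{eq:law} follows.

\smallskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:log} introduces the logarithmic coordinates. Section~\ref{sec:count} proves Theorem~\ref{thm:crit} and the upper bound. Theorem~\ref{thm:geom} is proved in Section~\ref{sec:geom}, and Theorem~\ref{thm:quartic} in Section~\ref{sec:quartic}.

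\section{The linearized operator in logarithmic coordinates}\label{sec:log}

\subsection{The tail of the potential}
Expansions of the layer of the following type are known~\cite{GM,DPV,DFV,SK}. We include a proof under our hypotheses. From now on, $\delta:=\min\{2s,\frac12\}$.

\begin{lemma}\label{lem:tail}
As $x\to+\infty$,
\[
W''(1)-W''(\Phi(x))=\gamma_Rx^{-2s}+O(x^{-2s-\delta}),\qquad
W''(-1)-W''(\Phi(-x))=\gamma_Lx^{-2s}+O(x^{-2s-\delta}).
\]
\end{lemma}

\begin{proof}
We split the integral defining $L\Phi(x)$ into three regions. For $y<x/2$, Theorem~\ref{thm:CS} gives
\[
\Phi(x)-\Phi(y)=2\cdot\mathbf 1_{\{y<0\}}+O(\jap y^{-2s}+x^{-2s}),
\]
so this region contributes $\frac{c_s}{s}x^{-2s}+O(x^{-2s-\delta})$. The region $y>3x/2$ contributes $O(x^{-4s})$.

For the remaining region, interpolation on unit intervals between the decay of $\Phi'$ and the boundedness of its higher derivatives gives $|\Phi''(x)|\le Cx^{-1/2-2s}$. Hence
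\[
\int_0^{x/2}\frac{|2\Phi(x)-\Phi(x+r)-\Phi(x-r)|}{r^{1+2s}}\,dr
\le Cx^{-1/2-2s}+Cx^{-1-2s}\int_1^xr^{-2s}\,dr\le Cx^{-2s-\delta}.
\]
On the other hand, $L\Phi=-W'(\Phi)=W''(1)(1-\Phi)+O(x^{-4s})$. Therefore
\[
1-\Phi(x)=\frac{c_s}{s\,W''(1)}\,x^{-2s}+O(x^{-2s-\delta}).
\]
Taylor expansion of $W''$ at $1$ gives the first formula. The second follows by reflection.
\end{proof}

\subsection{The symbols}
The \emph{profile} of an even or odd function $w$ is
\[
v(t):=e^{(1/2-s)t}w(e^t),\qquad t\in\R.
\]
For $j\ge0$ put
\[
\mu_j:=s+\tfrac12+j,\qquad a_j:=\frac{4c_s}{\mu_j}\,\frac{\Gamma(1+2s+j)}{\Gamma(1+2s)\,j!}\asymp(1+j)^{2s-1}.
\]
Once a parity $*$ is fixed, sums over $j$ run over the nonnegative integers of that parity.

\begin{lemma}\label{lem:symbol}
If $w\in C_c^\infty(\R\setminus\{0\})$ has parity $*$ and profile $v$, then
\begin{equation}\label{eq:mellin}
(Lw)(e^t)=e^{-(s+1/2)t}\,(\varphi_*(D)v)(t),\qquad D=-i\partial_t.
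\end{equation}
Moreover,
\begin{equation}\label{eq:series}
\varphi_*(\tau)=\varphi_*(0)+\sum_ja_j\frac{\tau^2}{\tau^2+\mu_j^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fold the integral defining $Lw(x)$ onto $y>0$, and substitute $x=e^t$, $y=e^{t+r}$. For a constant $b_*$, this gives
\[
e^{(s+1/2)t}Lw(e^t)=b_*v(t)+\mathrm{P.V.}\!\int_\R k_*(r)\bigl(v(t)-v(t+r)\bigr)\,dr,
\]
where, with the upper sign for even functions,
\[
k_*(r)=c_s\bigl(|2\sinh\tfrac r2|^{-1-2s}\pm(2\cosh\tfrac r2)^{-1-2s}\bigr)=\tfrac12\sum_ja_j\mu_je^{-\mu_j|r|}.
\]
The last equality is the binomial series. Thus the operator is a Fourier multiplier with symbol $b_*+\sum_j a_j\tau^2/(\tau^2+\mu_j^2)$.

To identify this symbol, take $v=e^{i\tau t}$. For $-1<\operatorname{Re}\alpha<2s$, the classical formula for powers (see~\cite{Herbst,Yafaev}) can be written, by the reflection formula, as
\[
L|x|^\alpha=-\frac1\pi\Gamma(1+\alpha)\Gamma(2s-\alpha)\bigl(\sin\pi s+\sin\pi(\alpha-s)\bigr)|x|^{\alpha-2s}\qquad(x\ne0).
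\]
At $\alpha=s-\frac12+i\tau$ the coefficient is $\varphi_{\ev}(\tau)$. The odd symbol exceeds the even one by the beta integral
\[
2c_s\int_\R e^{i\tau r}(2\cosh\tfrac r2)^{-1-2s}\,dr=\frac{2\sin\pi s}{\pi}\,|\Gamma(s+\tfrac12+i\tau)|^2,
\]
so it equals $\varphi_{\od}(\tau)$.
\end{proof}

By~\eqref{eq:series}, $\varphi_*'>0$ on $(0,\infty)$ and $\varphi_*(\tau)-\varphi_*(0)\le C\tau^2$. For real $v\in C_c^\infty(\R)$ we introduce the functions $y_j$ and the density $e_*[v]$ by
\[
y_j:=\mu_j^2(\mu_j^2-\partial_t^2)^{-1}v,\qquad
e_*[v]:=\sum_ja_j\bigl((v-y_j)^2+\mu_j^{-2}(y_j')^2\bigr)\ge0.
\]
Plancherel's theorem and~\eqref{eq:series} give
\begin{equation}\label{eq:density}
\int_\R v\,\varphi_*(D)v\,dt=\int_\R\bigl(\varphi_*(0)v^2+e_*[v]\bigr)\,dt.
\end{equation}

\section{Counting the internal modes}\label{sec:count}

In this section we prove Theorem~\ref{thm:crit} and the following bound.

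\begin{proposition}\label{prop:upper}
Let $W$ be even, and let $N_*(\eps)$ be the number of eigenvalues of $\cL$ of parity $*$ below $m-\eps$. If $\gamma\le\varphi_*(0)$, then $N_*(0)<\infty$. If $\gamma>\varphi_*(0)$, then
\[
N_*(\eps)\le\frac{\tau_*}{2\pi s}\log\frac1\eps+C\qquad(0<\eps<1).
\]
\end{proposition}

\subsection{A pointwise inequality}

\begin{lemma}\label{lem:pointwise}
Let $\omega_j\ge0$ satisfy $\sum_j\omega_j=1$, and suppose that
\[
\frac1\kappa:=\sum_j\frac{\omega_j^2}{a_j},\qquad \frac1{\kappa'}:=\sum_j\frac{\omega_j^2\mu_j^2}{a_j}
\]
are finite. Set $y:=\sum_j\omega_jy_j$. At every point, and for every number $U<\kappa$,
\begin{equation}\label{eq:pointwise}
e_*[v]-Uv^2\ge\kappa'(y')^2-\frac{\kappa U}{\kappa-U}\,y^2.
\end{equation}
\end{lemma}

\begin{proof}
Cauchy--Schwarz, applied to $v-y=\sum\omega_j(v-y_j)$ and to $y'=\sum\omega_jy_j'$, gives $e_*[v]\ge\kappa(v-y)^2+\kappa'(y')^2$. Now minimize $\kappa(v-y)^2-Uv^2$ over the value of $v$.
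\end{proof}

Since $y$ depends linearly on $v$, each condition $y(t)=0$ is one linear constraint on $v$.

\begin{lemma}\label{lem:finite}
Let $C_0>0$ and $T\in(-\infty,+\infty]$. On a subspace of finite codimension in $C_c^\infty(\R)$,
\[
\int_{-\infty}^T\bigl(e_*[v]-C_0e^{-\delta|t|}v^2\bigr)\,dt\ge0.
\]
\end{lemma}

\begin{proof}
Take $\omega_j$ proportional to $a_j\mathbf 1_{\{j\le J\}}$. Then $\kappa=\sum_{j\le J}a_j$, which exceeds $2C_0$ for large $J$. By~\eqref{eq:pointwise}, the integrand is at least $\kappa'(y')^2-2C_0e^{-\delta|t|}y^2$.

Require $y$ to vanish on a finite grid in $[-T',T']$ that contains $\pm T'$, and also $T$ if $T$ is finite. If the grid is fine enough, the integral over each cell is nonnegative by Wirtinger's inequality. On $[T',\infty)$ we have $y(t)^2\le(t-T')\int_{T'}^\infty(y')^2$, so the integral there is nonnegative if $2C_0\delta^{-2}e^{-\delta T'}\le\kappa'$. The other half-line is treated in the same way.
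\end{proof}

\subsection{The criterion and the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For $w\in C_c^\infty(\R\setminus\{0\})$, set
\[
\mathbf v(t)=(v_R,v_L):=e^{(1/2-s)t}\bigl(w(e^t),w(-e^t)\bigr),\qquad v_{\ev},v_{\od}:=\frac{v_R\pm v_L}{\sqrt2}.
\]
By~\eqref{eq:mellin} and~\eqref{eq:density},
\begin{equation}\label{eq:form}
\langle w,(L-V)w\rangle=\int_\R\Bigl(e_{\ev}[v_{\ev}]+e_{\od}[v_{\od}]-\mathbf v\cdot(\mathsf U-\mathsf M)\mathbf v\Bigr)\,dt,
\end{equation}
where
\[
\mathsf M:=h\begin{pmatrix}1&-\sin\pi s\\-\sin\pi s&1\end{pmatrix}\ge0,\qquad
\mathsf U(t):=e^{2st}\diag\bigl(V(e^t),V(-e^t)\bigr).
\]
The condition in~(i) says that $\diag(\gamma_R,\gamma_L)\le\mathsf M$.

\smallskip\noindent\emph{Step 1: sufficiency.}
We claim that the stated conditions imply $\mathsf U-\mathsf M\le Ce^{-\delta|t|}I$. For $t\le0$ this holds because $\mathsf M\ge0$ and $\mathsf U=O(e^{2st})$. For $t\ge0$ in case~(i), it follows from Lemma~\ref{lem:tail}. For $t\ge0$ in case~(ii), the diagonal entries of $\mathsf U-\mathsf M$ are at most $Ce^{-\delta t}$ and $C-ce^{2st}$, with $c>0$. The cross term is absorbed by
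\[
2h|v_Rv_L|\le Ce^{-2st}v_R^2+\tfrac c2e^{2st}v_L^2.
\]
This proves the claim. Lemma~\ref{lem:finite}, applied to $v_{\ev}$ and $v_{\od}$, shows that~\eqref{eq:form} has finite index.

\smallskip\noindent\emph{Step 2: necessity.}
If the condition fails, Lemma~\ref{lem:tail} provides a unit vector $\mathbf n$ with $\mathbf n\cdot(\mathsf U(t)-\mathsf M)\mathbf n\ge c>0$ for $t\ge T$. In case~(ii) we take $\mathbf n=(1,0)$. For $\mathbf v=\eta\,\mathbf n$ with $\eta\in C_c^\infty(T,\infty)$, the bound $\varphi_*(\tau)-\varphi_*(0)\le C\tau^2$ shows that~\eqref{eq:form} is at most $\int(C(\eta')^2-c\eta^2)\,dt$. This form has infinite index.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For $w$ of parity $*$ with profile $v$,
\[
\tfrac12\langle w,(L-V+\eps)w\rangle=\int_\R(e_*[v]-Uv^2)\,dt,\qquad U(t):=e^{2st}\bigl(V(e^t)-\eps\bigr)-\varphi_*(0).
\]
Set $\gamma_0:=\gamma-\varphi_*(0)$. Uniformly in $\eps\ge0$, we have $U\le Ce^{2st}$ for $t\le0$ and $U\le\gamma_0+Ce^{-\delta t}$ for $t\ge0$. If $\gamma_0\le0$, Lemma~\ref{lem:finite} gives $N_*(0)<\infty$.

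Suppose that $\gamma_0>0$. Define the convergent sums
\[
S_1:=\sum_j\frac{a_j}{(\tau_*^2+\mu_j^2)^2},\qquad S_2:=\sum_j\frac{a_j\mu_j^2}{(\tau_*^2+\mu_j^2)^2},\qquad S:=\tau_*^2S_1+S_2,
\]
and take $\omega_j:=a_j/(S(\tau_*^2+\mu_j^2))$ in Lemma~\ref{lem:pointwise}. Then $\kappa=S^2/S_1$ and $\kappa'=S^2/S_2$, while $\gamma_0=\tau_*^2S$ by~\eqref{eq:series}. Consequently,
\[
\kappa-\gamma_0=\frac{SS_2}{S_1}>0,\qquad \frac{\kappa\gamma_0}{\kappa-\gamma_0}=\kappa'\tau_*^2.
\]
There are therefore $T$ and $C_1$, independent of $\eps$, such that
\[
e_*[v]-Uv^2\ge\kappa'\bigl((y')^2-(\tau_*^2+C_1e^{-\delta t})y^2\bigr)\qquad(t\ge T).
\]

Put $t_0:=T$ and $t_{k+1}:=t_k+\pi(\tau_*^2+C_1e^{-\delta t_k})^{-1/2}$. The sequence grows at least linearly, so $\sum e^{-\delta t_k}<\infty$ and $t_k\ge\pi k/\tau_*-C$. If $y(t_k)=y(t_{k+1})=0$, the integral over $[t_k,t_{k+1}]$ is nonnegative by Wirtinger's inequality.

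For $t\ge\Lambda:=\frac1{2s}\log\frac1\eps+C$ we have $U\le0$, so the integrand is nonnegative. Covering $[T,\Lambda]$ takes at most $\tau_*\Lambda/\pi+C$ constraints. By Lemma~\ref{lem:finite}, the half-line $(-\infty,T]$ needs only a fixed number of further constraints.
\end{proof}

\section{Accumulation at the threshold: the geometric law}\label{sec:geom}

Throughout this section $W$ is even, $\gamma>\varphi_*(0)$, and all functions other than cutoffs and potentials are real and have parity $*$. We prove the following statement.

\begin{proposition}\label{prop:quasi}
There are $c,C,\beta>0$ such that, for every large $n$, the operator $\cL$ has an eigenvalue $\lambda$ of parity $*$ with
\[
|m-\lambda-\eps_n|\le Ce^{-\beta n}\eps_n,\qquad \eps_n:=c\,e^{-2\pi sn/\tau_*}.
\]
\end{proposition}

\subsection{The scale-invariant operator}
Let $\cH:=L-\gamma|x|^{-2s}$, acting on $\R\setminus\{0\}$. Let $Z$ be the two-dimensional space of functions whose profile is a linear combination of $\cos\tau_*t$ and $\sin\tau_*t$. The computation in Lemma~\ref{lem:symbol} shows that $\cH Z=0$. For $|\sigma|<s+\frac12$, define
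\[
\cX_\sigma:=\{w:|x|^{-s-\sigma}w\in L^2\},\qquad
\cY_\sigma:=\{f:|x|^{s-\sigma}f\in L^2\},\qquad
\cD_\sigma:=\{w\in\cX_\sigma:\cH w\in\cY_\sigma\},
\]
with the graph norm on $\cD_\sigma$. In particular, $\cX_{-s}=\cY_s=L^2$.

The space $\cX_\sigma$ embeds in $L^1(\jap x^{-1-2s}dx)$, so~\eqref{eq:mellin} extends to it by density. The dilation $w\mapsto r^{s-1/2}w(\cdot/r)$ multiplies the norms of $\cX_\sigma$ and $\cD_\sigma$ by $r^{-\sigma}$.

\begin{lemma}\label{lem:inverse}
Let $0<|\sigma|,|\sigma'|<s+\frac12$. The space $\cD_\sigma$ consists of the functions whose profile lies in $e^{\sigma t}H^{2s}(\R)$, and $\cH:\cD_\sigma\to\cY_\sigma$ has a bounded inverse $\cH_\sigma^{-1}$. If $\sigma\sigma'<0$, $w\in\cD_\sigma$ and $\cH w\in\cY_{\sigma'}$, then $w-z\in\cD_{\sigma'}$ for some $z\in Z$.
\end{lemma}

\begin{proof}
In the variable $t$, both $\cX_\sigma$ and $\cY_\sigma$ become $e^{\sigma t}L^2(\R)$. After conjugation by the weight, $\cH$ is the multiplier $\varphi_*(\tau-i\sigma)-\gamma$. By~\eqref{eq:series},
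\[
\varphi_*(\tau)-\gamma=(\tau^2-\tau_*^2)\sum_j\frac{a_j\mu_j^2}{(\tau_*^2+\mu_j^2)(\tau^2+\mu_j^2)}.
\]
For $|\operatorname{Im}\tau|<s+\frac12$, every term of the sum has positive real part. The only zeros in this strip are thus the simple zeros $\pm\tau_*$. By Stirling's formula, $|\varphi_*(\tau)|\sim|\tau|^{2s}$ at infinity in the strip. This proves the first two assertions.

For $f\in C_c^\infty(\R\setminus\{0\})$, a shift of contour shows that $\cH_\sigma^{-1}f-\cH_{\sigma'}^{-1}f$ is given by the residues at $\pm\tau_*$, and so belongs to $Z$. The same holds for $f\in\cY_\sigma\cap\cY_{\sigma'}$ by density.
\end{proof}

A \emph{cutoff} will mean a smooth even function that is constant near $0$ and constant near infinity.

\begin{lemma}\label{lem:comm}
Let $\theta$ be a cutoff, and let $I\subset\R\setminus\{0\}$ be a finite union of compact intervals whose interior contains $\operatorname{supp}\theta'$. For $|\sigma|<s+\frac12$, the commutator $[L,\theta]$ is compact from the space with norm
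\[
\|g\|_{H^{2s}(I)}+\|\jap x^{-1-2s}g\|_{L^1}
\]
into $\cY_\sigma$. Moreover, for $\theta_r:=\theta(\cdot/r)$ and $0<|\sigma'|<s+\frac12$,
\begin{equation}\label{eq:comm}
\|[L,\theta_r]g\|_{\cY_\sigma}\le Cr^{\sigma'-\sigma}\|g\|_{\cD_{\sigma'}}\qquad(r>0).
\end{equation}
\end{lemma}

\begin{proof}
Write $g=g_1+g_2$, where $g_1\in H^{2s}(\R)$ is supported in $I$ and $g_2$ vanishes in a fixed neighborhood of $\operatorname{supp}\theta'$. The kernel of the commutator is $c_s(\theta(x)-\theta(y))|x-y|^{-1-2s}$. For $y\in\operatorname{supp}g_2$, this kernel and its $x$-derivative are bounded by $C\jap x^{-1-2s}\jap y^{-1-2s}$.

For $g_1$, note that $\theta-\theta(\infty)\in C_c^\infty(\R)$ and
\[
\jap\xi\,\bigl||\xi|^{2s}-|\eta|^{2s}\bigr|\le C\jap{\xi-\eta}^3\jap\eta^{2s}.
\]
Hence $[L,\theta]$ is bounded from $H^{2s}$ to $H^1$. The kernel formula also gives $[L,\theta]g_1=O(|x|^{-1-2s})$ at infinity.

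Thus $[L,\theta]$ maps bounded sets to sets that are bounded in $H^1$ and dominated by $C\jap x^{-1-2s}$. Such sets are precompact in $\cY_\sigma$, by Arzel\`a--Ascoli and dominated convergence. Estimate~\eqref{eq:comm} follows for $r=1$ from Lemma~\ref{lem:inverse}, and for every $r$ by dilation.
\end{proof}

\subsection{Two matching solutions}
Set $\nu:=\frac12\min\{\delta,s\}$, and fix $\nu_1$ with $s<\nu_1<\min\{2s,s+\frac12\}$. The next proof follows the usual pattern of weighted Fredholm theory on cylindrical ends~\cite{LM}.

\begin{lemma}\label{lem:match}
(i) There are $w_\infty$ and $z_\infty\in Z\setminus\{0\}$ such that
\[
(L-V)w_\infty=0\ \text{ in }\R,\qquad w_\infty-z_\infty\in\cD_{-\nu}+\cD_{-s}.
\]
(ii) There are $w_0\in L^2(\R)$ and $z_0\in Z\setminus\{0\}$ such that
\[
(\cH+1)w_0=0\ \text{ in }\R\setminus\{0\},\qquad w_0-z_0\in\cD_{\nu_1}.
\]
\end{lemma}

\begin{proof}
We treat the two cases together, with the following data and a cutoff $0\le\chi\le1$.
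\[
\begin{array}{c|ccccc}
 & A & \Omega & E & \sigma & \chi\\ \hline
\text{(i)} & L-V & \R & \gamma|x|^{-2s}-V & -\nu & 0\text{ near }0,\ 1\text{ near }\infty\\
\text{(ii)} & \cH+1 & \R\setminus\{0\} & 1 & \nu & 1\text{ near }0,\ 0\text{ near }\infty
\end{array}
\]
In both cases $A=\cH+E$ away from the origin. We also have $|E|\le C|x|^{2\sigma-2s}$ on the support of any cutoff of the same type as $\chi$; in case~(i) this is Lemma~\ref{lem:tail}. In particular, $\chi E$ maps $\cX_{-\sigma}$ into $\cY_\sigma\cap\cY_{-\sigma}$. For $\rho=\pm\sigma$, define
\[
X_\rho:=\{w:\chi w\in\cX_\rho,\ (1-\chi)w\in L^2\},\qquad
Y_\rho:=\{f:\chi f\in\cY_\rho,\ (1-\chi)f\in L^2\}.
\]
Then $X_\sigma\subset X_{-\sigma}$ and $Y_\sigma\subset Y_{-\sigma}$, and the dual of $Y_\rho$ is $X_{-\rho}$. For $z\in Z\setminus\{0\}$, the function $\chi z$ belongs to $X_{-\sigma}$ but not to $X_\sigma$.

\smallskip\noindent\emph{Step 1: asymptotics of solutions.}
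Let $\mathcal N$ be the space of $k\in X_{-\sigma}$ with $Ak=0$ in $\Omega$. Every such $k$ lies in $H^{2s}_{\rm loc}(\Omega)$. By Lemma~\ref{lem:comm},
\begin{equation}\label{eq:chik}
\cH(\chi k)=[L,\chi]k-\chi Ek\in\cY_\sigma\cap\cY_{-\sigma}.
\end{equation}
Lemma~\ref{lem:inverse} then gives $z(k)\in Z$ with $\chi k-z(k)\in\cD_\sigma$. If $z(k)=0$, then $k\in X_\sigma$.

\smallskip\noindent\emph{Step 2: the range is closed.}
Let $\mathcal R:=A(X_\sigma)\cap Y_\sigma$. Choose a cutoff $\chi_1$ of the same type as $\chi$ with $\chi_1\chi=\chi$. Choose a cutoff $\chi_2$ of the same type as $1-\chi$ with $\chi_2(1-\chi)=1-\chi$. For $f\in Y_\sigma$, put
\[
g_1:=\cH_\sigma^{-1}(\chi f),\qquad g_2:=(L+1)^{-1}\bigl((1-\chi)f\bigr)\in H^{2s}(\R).
\]
Then $\chi_1g_1+\chi_2g_2\in X_\sigma$, and in $\Omega$,
\[
A(\chi_1g_1+\chi_2g_2)=f+[L,\chi_1]g_1+[L,\chi_2]g_2+\chi_1Eg_1+\chi_2(E-\gamma|x|^{-2s}-1)g_2.
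\]
The two commutators define compact operators on $Y_\sigma$, by Lemma~\ref{lem:comm}. So do the last two terms, by Rellich's theorem. Indeed, $|x|^{2s}\chi_1E$ is bounded and tends to zero at $0$ and at infinity, while $\chi_2(E-\gamma|x|^{-2s}-1)$ is bounded, tends to zero at infinity, and vanishes near the end where $\chi=1$.

Thus $\mathcal R$ contains the range of a compact perturbation of the identity, and so it is closed. It also contains $A(C_c^\infty(\Omega))$, so its annihilator is contained in $\mathcal N$.

\smallskip\noindent\emph{Step 3: some solution oscillates.}
Suppose that $z(k)=0$ for every $k\in\mathcal N$, so that $\mathcal N\subset X_\sigma$. Fix $z\in Z\setminus\{0\}$ and set
\[
f:=A(\chi z)=[L,\chi]z+\chi Ez\in Y_\sigma.
\]
Let $\theta:=1-\chi$, and let $r\to\infty$ in case~(i) and $r\to0$ in case~(ii). We have $\theta_r\chi z\in C_c^\infty(\Omega)$ and
\[
A(\theta_r\chi z)=\theta_rf+[L,\theta_r](\chi z).
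\]
Since $\chi z\in\cD_{-\sigma/2}$, estimate~\eqref{eq:comm} bounds the commutator in $\cY_{-\sigma}$ by $Cr^{\sigma/2}\to0$. In case~(ii), this norm dominates that of $Y_{-\sigma}$. In case~(i), we also have the bound $Cr^{\nu/2-s}\to0$ in $\cY_s=L^2$.

Hence $A(\theta_r\chi z)\to f$ in $Y_{-\sigma}$, and so $\langle f,k\rangle=0$ for every $k\in\mathcal N\subset X_\sigma$. By Step~2, $f=Aw$ for some $w\in X_\sigma$. Then $\chi z-w$ belongs to $\mathcal N$ but not to $X_\sigma$, a contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
Take $k\in\mathcal N$ with $z:=z(k)\ne0$. In case~(i), $(1-\chi)k$ is a compactly supported element of $H^{2s}(\R)$, and therefore belongs to $\cD_{-s}$. Together with $\chi k-z\in\cD_{-\nu}$, this proves~(i).

In case~(ii), the expansion at the origin shows that $k\in\cX_\rho$ for every $\rho\in[-s,0)$. In particular, $k\in L^2$ and $k\in\cX_{\nu_1-2s}=\cY_{\nu_1}$. The right-hand side of~\eqref{eq:chik} is thus in $\cY_{\nu_1}$, and Lemma~\ref{lem:inverse} gives $\chi k-z'\in\cD_{\nu_1}$ for some $z'\in Z$. Comparing the two expansions at the origin gives $z'=z$. Finally, $(1-\chi)k\in\cX_{\nu_1}$ and $\cH(k-z)=-k\in\cY_{\nu_1}$. Hence $k-z\in\cD_{\nu_1}$.
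\end{proof}

\subsection{The quasimodes}

\begin{proof}[Proof of Proposition~\ref{prop:quasi}]
Normalize the solutions of Lemma~\ref{lem:match} so that $z_\infty$ and $z_0$ have profiles $\cos(\tau_*t+\alpha_\infty)$ and $\cos(\tau_*t+\alpha_0)$. Define
\[
R:=\exp\frac{\alpha_0-\alpha_\infty+n\pi}{\tau_*},\qquad \eps_n:=R^{-2s},\qquad \widetilde w:=(-1)^nR^{s-1/2}w_0(\cdot/R).
\]
The choice of $R$ makes the oscillating part of $\widetilde w$ equal to $z_\infty$. Thus $(\cH+\eps_n)\widetilde w=0$ away from the origin, and
\[
\|\widetilde w\|_{L^2}=R^s\|w_0\|_{L^2},\qquad \|\widetilde w-z_\infty\|_{\cD_{\nu_1}}\le CR^{-\nu_1}.
\]

Fix a cutoff $0\le\zeta\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $r:=R^{1-\eta}$, with $\eta\in(0,1)$ to be chosen, and set
\[
\psi:=\zeta_rw_\infty+(1-\zeta_r)\widetilde w.
\]
For large $n$ we have $\|\psi\|_{L^2}\ge cR^s$. In the sense of distributions on $\R$,
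\[
(L-V+\eps_n)\psi=\eps_n\zeta_rw_\infty+(1-\zeta_r)(\gamma|x|^{-2s}-V)\widetilde w+[L,\zeta_r](w_\infty-\widetilde w).
\]
We estimate the three terms in $L^2$. Lemma~\ref{lem:match}(i) gives $\|\zeta_rw_\infty\|_{L^2}\le Cr^s$, so the first is at most $CR^{-2s}r^s$. By Lemma~\ref{lem:tail}, the second is at most $Cr^{-2s-\delta}R^s$. In the third, write $w_\infty-\widetilde w=(w_\infty-z_\infty)-(\widetilde w-z_\infty)$ and use~\eqref{eq:comm} with $\sigma=s$. This gives the bound $C(r^{-s-\nu}+r^{\nu_1-s}R^{-\nu_1})$.

It follows that $\psi\in H^{2s}(\R)$ and
\[
\frac{\|(L-V+\eps_n)\psi\|_{L^2}}{\eps_n\|\psi\|_{L^2}}
\le C\bigl(R^{-\eta s}+R^{-\delta+\eta(2s+\delta)}+R^{-\nu+\eta(s+\nu)}+R^{-\eta(\nu_1-s)}\bigr).
\]
All four exponents are negative if $\eta$ is small. The result follows from the spectral theorem, since the spectrum below $m$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
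The case $\gamma\le\varphi_*(0)$ is contained in Proposition~\ref{prop:upper}. Otherwise, for each $n\ge n_0$, select one eigenvalue as in Proposition~\ref{prop:quasi}. If $n_0$ is large, the selected eigenvalues are distinct, and at least $n-n_0$ of them lie below $m-\eps_{n+1}$.

Proposition~\ref{prop:upper} gives $N_*(\eps_{n+1})\le n+C$. Therefore only finitely many eigenvalues, counted with multiplicity, are not selected. After a fixed shift of the index, which changes only the constant $C_*$, we obtain~\eqref{eq:law}.
\end{proof}

\section{The quartic potential: thresholds and level crossings}\label{sec:quartic}

Let $W(u)=\frac14(1-u^2)^2$, and write $q:=1-\Phi^2$. Then
\[
m=2,\qquad V=3q,\qquad L\Phi=\Phi q,\qquad \gamma=\frac6\pi\Gamma(2s)\sin\pi s.
\]
We use two results of~\cite{CGG}, both for $s\in(\frac12,1)$. The first is the Pohozaev identity \cite[Lemma~4.2]{CGG}:
\begin{equation}\label{eq:poho}
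\int_\R q^2\,dx=(4s-2)[\Phi]^2,\qquad [u]^2:=\frac{c_s}{2}\iint_{\R^2}\frac{(u(x)-u(y))^2}{|x-y|^{1+2s}}\,dx\,dy.
\end{equation}
The second is that the layer depends continuously on $s$, pointwise in $x$ \cite[Proposition~2.5]{CGG}.

\begin{proof}[Proof of Theorem~\ref{thm:quartic}(i)]
Set $\varrho(s):=\Gamma(2s)/\Gamma(s+\frac12)^2$. The inequality $\gamma>\varphi_*(0)$ is equivalent to
\[
F_*(s):=(6\varrho(s)\pm1)\sin\pi s>1,
\]
with the upper sign for $*=\ev$.

Let $s\le\frac12$. The duplication formula and $\Gamma(1+s)/\Gamma(s+\frac12)\ge\pi^{-1/2}$ give $\varrho\ge4^s/(2\pi s)$. Since $\sin\pi s\ge2s$,
\[
6\varrho\sin\pi s\ge\frac6\pi(1+s)>1+\pi s\ge1+\sin\pi s,
\]
so $F_*>1$.

Let $s\in[\frac12,1]$. The second derivative of $\log\Gamma$ lies between $0$ and $\pi^2/6$ on $[1,2]$. Hence $0\le(\log\varrho)'\le\pi^2/6$, and $\varrho\ge\varrho(\frac12)=1$. On $[\frac12,\frac34]$ this gives $F_*\ge5/\sqrt2>1$. On $[\frac34,1)$ it gives
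\[
(\log F_*)'\le\pi\cot\pi s+\frac65\cdot\frac{\pi^2}6<0.
\]
As $F_*(1)=0$, there is a unique root $s_*\in(\frac34,1)$ of $F_*=1$. Finally, $s_{\od}<s_{\ev}$ because $F_{\od}<F_{\ev}$. The assertion follows from Theorem~\ref{thm:geom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}(ii)]
By~(i) we may assume $s>\frac12$. Then $q\in L^1(\R)$, and the cutoffs of Section~\ref{sec:geom} satisfy $[\zeta_r]^2=Cr^{1-2s}\to0$ as $r\to\infty$.

\smallskip\noindent\emph{Step 1: an odd mode.}
Expanding the square gives
\begin{equation}\label{eq:cut}
[\zeta_r\Phi]^2=\int_\R\zeta_r^2\Phi\,L\Phi\,dx+\frac{c_s}2\iint_{\R^2}\Phi(x)\Phi(y)\frac{(\zeta_r(x)-\zeta_r(y))^2}{|x-y|^{1+2s}}\,dx\,dy\longrightarrow\int_\R\Phi^2q\,dx.
\end{equation}
The form of $\cL-2$ at the odd function $\zeta_r\Phi$ therefore tends to $-2\int\Phi^2q<0$. Thus there is an odd eigenvalue below $2$, and it is positive because the ground state is even.

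\smallskip\noindent\emph{Step 2: an even mode.}
Fatou's lemma and~\eqref{eq:cut} give $[\Phi]^2\le\int\Phi^2q=\int q-\int q^2$. Combined with~\eqref{eq:poho}, this yields
\[
\int_\R q\ge\frac{4s-1}{4s-2}\int_\R q^2.
\]
Since $\int q\Phi'=\frac43$, Cauchy--Schwarz gives $\int q^2\int(\Phi')^2\ge\frac{16}9$.

Using $\cL\Phi'=0$, we see that the matrix of the form of $\cL-2$ on the even functions $\zeta_r$ and $\Phi'$ converges to
\[
\begin{pmatrix}-3\int q&-4\\-4&-2\int(\Phi')^2\end{pmatrix}.
\]
Its trace is negative, and its determinant is at least
\[
6\cdot\frac{4s-1}{4s-2}\cdot\frac{16}9-16=\frac{32(1-s)}{3(2s-1)}>0.
\]
Hence $\cL$ has two even eigenvalues below $2$. Only one of them is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}(iii)]
The layers are monotone and have fixed limits, so their pointwise continuity in $s$ is uniform in $x$. The symbol $(1+|\xi|^{2s})^{-1}$ is also continuous in $s$, uniformly in $\xi$. It follows that $\cL$ is continuous in $s$ in the norm resolvent sense. Each $\lambda_n^*$ is therefore continuous on $(\frac12,s_{\od})$.

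By the implicit function theorem, $\tau_{\ev}/\tau_{\od}$ is real-analytic on this interval. It tends to infinity as $s\uparrow s_{\od}$, because $\tau_{\od}\to0$ while $\tau_{\ev}$ has a positive limit. Thus every subinterval contains points $s_1,s_2$ at which the ratio takes different values.

Choose positive integers $j,k$ with $j/k$ strictly between these values. At $s=s_1$ and at $s=s_2$, formula~\eqref{eq:law} gives
\[
\log\frac{2-\lambda^{\ev}_{jn}}{2-\lambda^{\od}_{kn}}=-2\pi sn\Bigl(\frac j{\tau_{\ev}}-\frac k{\tau_{\od}}\Bigr)+O(1)\qquad\text{as }n\to\infty.
\]
For large $n$ this has opposite signs at the two points. Hence $\lambda^{\ev}_{jn}=\lambda^{\od}_{kn}$ at some order between $s_1$ and $s_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACD} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. Gonz\'alez and J. Wei, \emph{ODE methods in non-local equations}, J. Math. Study 53 (2020).

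\bibitem{BD} K. Bogdan and B. Dyda, \emph{The best constant in a fractional Hardy inequality}, Math. Nachr. 284 (2011).

\bibitem{CS} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{CSM} X. Cabr\'e and J. Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{CGG} A. Carballeira, D. Galant and J. G\'omez-Serrano, \emph{The energy of fractional Allen--Cahn layers in dimension one}, arXiv:2608.06226.

\bibitem{DFV} S. Dipierro, A. Figalli and E. Valdinoci, \emph{Strongly nonlocal dislocation dynamics in crystals}, Comm. Partial Differential Equations 39 (2014).

\bibitem{DPV} S. Dipierro, G. Palatucci and E. Valdinoci, \emph{Dislocation dynamics in crystals: a macroscopic theory in a fractional Laplace setting}, Comm. Math. Phys. 333 (2015).

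\bibitem{Efimov} V. Efimov, \emph{Energy levels arising from resonant two-body forces in a three-body system}, Phys. Lett. B 33 (1970).

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{GM} M. d. M. Gonz\'alez and R. Monneau, \emph{Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one}, Discrete Contin. Dyn. Syst. 32 (2012).

\bibitem{HM} A. Hassell and S. Marshall, \emph{Eigenvalues of Schr\"odinger operators with potential asymptotically homogeneous of degree $-2$}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{Herbst} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977).

\bibitem{KS} W. Kirsch and B. Simon, \emph{Corrections to the classical behavior of the number of bound states of Schr\"odinger operators}, Ann. Physics 183 (1988).

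\bibitem{KPCP} Yu. S. Kivshar, D. E. Pelinovsky, T. Cretegny and M. Peyrard, \emph{Internal modes of solitary waves}, Phys. Rev. Lett. 80 (1998).

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space}, J. Amer. Math. Soc. 30 (2017).

\bibitem{LM} R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985).

\bibitem{MGMS} S. F. Mingaleev, Yu. B. Gaididei, E. Majern\'ikov\'a and S. Shpyrko, \emph{Kinks in the discrete sine-Gordon model with Kac--Baker long-range interactions}, arXiv:cond-mat/9909404.

\bibitem{PSV} G. Palatucci, O. Savin and E. Valdinoci, \emph{Local and global minimizers for a variational energy involving a fractional norm}, Ann. Mat. Pura Appl. 192 (2013).

\bibitem{Sobolev} A. V. Sobolev, \emph{The Efimov effect. Discrete spectrum asymptotics}, Comm. Math. Phys. 156 (1993).

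\bibitem{SK} A. G. Stefanov and P. G. Kevrekidis, \emph{Kinks of fractional $\phi^4$ models: existence, uniqueness, monotonicity, stability, and sharp asymptotics}, arXiv:2503.15806.

\bibitem{Yafaev} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. 168 (1999).

\end{thebibliography}

\end{document}
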